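\documentclass[10pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Va}{\mathcal{V}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\boldsymbol{\alpha}}

\begin{document}

\title[Higher order Cheeger inequalities for magnetic Laplacians]{A short
proof of the higher order Cheeger inequalities for discrete and continuous
magnetic Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C50 (35P15, 58J50)}
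\keywords{Frustration index; magnetic Laplacian; higher order Cheeger
inequality; cyclic signature; coarea formula}

\begin{abstract}
We give an elementary proof of the higher order Cheeger inequalities of Lange,
Liu, Peyerimhoff and Post for graph Laplacians with cyclic signatures and for
magnetic Laplacians on finite graphs and closed Riemannian manifolds. The sets
are constructed one at a time from level sets. No spectral embedding and no
random partition of a metric space is needed. On graphs, the argument shows
that consecutive Cheeger constants satisfy
$h_n-h_{n-1}\le 24\sqrt{d_\mu\lambda_n}$. In all three settings, it replaces
the factor $n^3$ of the original inequalities by $n$.
\end{abstract}

\maketitle

\section{Introduction}

Cheeger's inequality \cite{Cheeger} and its discrete versions
\cite{Alon,AM,Dodziuk} produce a set with small boundary from a small
eigenvalue of the Laplacian. Lee, Oveis Gharan and Trevisan \cite{LOT} showed
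that $n$ small eigenvalues of a graph produce $n$ disjoint sets of this kind.
Atay and Liu \cite{AL} extended this to signed graphs, and Bandeira, Singer and
Spielman \cite{BSS} proved a Cheeger inequality for connection Laplacians.

For magnetic Laplacians, Lange, Liu, Peyerimhoff and Post \cite{LLPP}
introduced Cheeger constants $h_n^s(\mu)$ in which the frustration index of a
set is added to its boundary measure. They proved that
\begin{equation}\label{eq:LLPP}
  \tfrac12\lambda_n(\Delta_\mu^s)\le h_n^s(\mu)
  \le Cn^3\sqrt{d_\mu\lambda_n(\Delta_\mu^s)}
\end{equation}
on finite graphs with cyclic or $U(1)$-valued signatures
\cite[Theorem 5.1]{LLPP}, and obtained the analogous upper bound on closed
manifolds \cite[Theorem 7.7]{LLPP}. Their proof follows the scheme of
\cite{LOT}. It maps the graph to a lens space or a complex projective space,
bounds the doubling constant of that space by volume comparison, and invokes
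the theory of padded random partitions. The cells are then shown to have small
mass, merged into $n$ groups, and turned into cut-off functions.

In this paper, we prove \eqref{eq:LLPP} without any of these steps. We show
that
\begin{equation}\label{eq:intro}
  h_n^s(\mu)\le h_{n-1}^s(\mu)+24\sqrt{d_\mu\lambda_n(\Delta_\mu^s)},
\end{equation}
which gives \eqref{eq:LLPP} with $24n$ in place of $Cn^3$
(Theorem~\ref{thm:main}). The idea is as follows. Given $n-1$ good sets, shrink
each to its best subset. In the span of the first $n$ eigenfunctions, choose a
function $f$ that satisfies one linear condition for each set. If $f$ lives
mostly outside the sets, a level set of $|f|$ supplies a new one. Otherwise one
of the sets carries two orthogonal functions of small energy, and it can be cut
in two. On graphs, the only tools are the min-max principle and the
inequalities of Cauchy--Schwarz and Jensen. The same induction works on
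manifolds (Theorem~\ref{thm:manifold}), where we also use standard facts about
perimeter. We recover the first order inequalities
\cite[Theorems 4.1, 4.6 and 7.4]{LLPP} as well.

The closest earlier work concerns graphs without signature. Tanaka
\cite{Tanaka} and Oveis Gharan and Trevisan \cite{OT} showed that a gap between
consecutive Cheeger constants yields sets that are well connected inside. In
\cite{OT} these are found by passing to subsets of smaller conductance. Lau
\cite[Section 7.7]{Lau} works with subsets of minimal conductance, called
cores, and proves the higher order inequality with the factor $(\log n)^{3/2}$.
His proof enlarges a family of sets in $O(\log n)$ rounds, each of which finds
a fixed fraction of the missing sets at an additive cost. Li \cite{Li} obtained
the optimal factor $\sqrt{\log(n+1)}$ by combining cut improvement with random
ball partitions, adaptive projections and a maximal inequality. For the trivial
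signature, these bounds depend much better on $n$ than ours. Our
Lemma~\ref{lem:core} is a version with frustration of the boundary inequalities
in \cite[Lemma 7.18]{Lau} and \cite[Section 3]{Li}, and a dimension count with
one linear condition per set also occurs in \cite[Section 6]{Li}. We know
Lau's manuscript only from the account in \cite{Li}, and we claim no priority
for \eqref{eq:intro} when the signature is trivial.

Asking for just one new set in each round is what makes geometric partitioning
unnecessary. The signature causes two further difficulties. First, a complex
eigenfunction has no positive and negative parts along which to cut a set. We
cut instead along a gauge invariant quadratic expression in two functions
(Lemma~\ref{lem:split}). Second, cyclic signatures call for switching functions
with values in the cyclic group. We show that this restriction costs nothing
(Lemma~\ref{lem:round}), so that all signature groups can be treated together.

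Sections~\ref{sec:notation} and~\ref{sec:frustration} contain the definitions
and their basic properties. Section~\ref{sec:cheeger} treats the first
eigenvalue, Section~\ref{sec:higher} the higher ones, and
Section~\ref{sec:manifold} the Riemannian case.

\section{Notations and basic spectral theory}\label{sec:notation}

Let $G=(V,E)$ be a finite simple graph with $N$ vertices, edge weights
$w_{uv}=w_{vu}>0$ and a vertex measure $\mu:V\to(0,\infty)$. We write
$[n]=\{1,\dots,n\}$ and
\[
  d_\mu:=\max_{u\in V}\frac1{\mu(u)}\sum_{v\sim u}w_{uv},\qquad
  \int_Sq:=\sum_{u\in S}q(u)\mu(u),\qquad \vol(S):=\int_S1 .
\]
Let $\Gamma$ be either $U(1)$ or the group $S_k^1$ of $k$-th roots of unity. A
\emph{signature} $s$ assigns to each oriented edge $(u,v)$ an element
$s_{uv}\in\Gamma$ with $s_{vu}=s_{uv}^{-1}$. Its Laplacian acts on functions
$f:V\to\C$ by
\[
  \Delta_\mu^sf(u):=\frac1{\mu(u)}\sum_{v\sim u}w_{uv}\bigl(f(u)-s_{uv}f(v)\bigr).
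\]
For $S\subseteq V$, let $E_S$ be the set of edges with both ends in $S$, and put
\[
  \langle f,g\rangle_S:=\int_Sf\overline g,\qquad
  \|f\|_S^2:=\int_S|f|^2,\qquad
  \En_S(f):=\sum_{\{u,v\}\in E_S}w_{uv}|f(u)-s_{uv}f(v)|^2 .
\]
The subscript is dropped when $S=V$. The operator $\Delta_\mu^s$ is
self-adjoint with quadratic form $\En$. We denote its eigenvalues by
$0\le\lambda_1\le\dots\le\lambda_N$. By the min-max principle, $\lambda_n$ is
the least number such that $\En(f)\le\lambda_n\|f\|^2$ holds on some complex
$n$-dimensional space of functions. The span $W_n$ of the first $n$
eigenfunctions is such a space.

The Cauchy--Schwarz inequality and $(a+b)^2\le2a^2+2b^2$ give
\begin{equation}\label{eq:CS}
  \sum_{\{u,v\}\in E_S}w_{uv}|f(u)-s_{uv}f(v)|\bigl(|f(u)|+|f(v)|\bigr)
  \le\sqrt{2d_\mu\En_S(f)}\,\|f\|_S .
\end{equation}
For real $q$, let $\Va_S(q):=\sum_{\{u,v\}\in E_S}w_{uv}|q(u)-q(v)|$. Since
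$\bigl||f(u)|-|f(v)|\bigr|\le|f(u)-s_{uv}f(v)|$, we obtain from \eqref{eq:CS}
\begin{equation}\label{eq:kato}
  \Va_S(|f|^2)\le\sqrt{2d_\mu\En_S(f)}\,\|f\|_S .
\end{equation}

We often use the following form of \emph{averaging}. If $a,b\ge0$ are
integrable functions of $t$ with $\int b\,dt>0$ and
$\int a\,dt\le c\int b\,dt$, then there is a $t$ with $b(t)>0$ and
$a(t)\le c\,b(t)$.

\section{Frustration index and Cheeger constants}\label{sec:frustration}

For disjoint $A,B\subseteq V$, let $e(A,B)$ be the total weight of the edges
between $A$ and $B$, and let $P(A):=e(A,A^c)$ be the boundary measure of $A$.

\begin{Def}[\cite{LLPP}]
The \emph{frustration index} of $S\subseteq V$ is
\[
  \iota(S):=\min_{\tau:S\to\Gamma}\sum_{\{u,v\}\in E_S}
  w_{uv}|\tau(u)-s_{uv}\tau(v)|,
\]
with $\iota(\emptyset)=0$. Put $\Phi(S):=\iota(S)+P(S)$ and, for nonempty $S$,
$\phi(S):=\Phi(S)/\vol(S)$. The \emph{$n$-way Cheeger constant} is
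\[
  h_n=h_n^s(\mu):=\min_{S_1,\dots,S_n}\ \max_{p\in[n]}\phi(S_p),
\]
where $S_1,\dots,S_n$ range over pairwise disjoint nonempty subsets of $V$. We
set $h_0:=0$.
\end{Def}

Restricting an optimal $\tau$ shows that
\begin{equation}\label{eq:super}
  \iota(A)+\iota(S\setminus A)\le\iota(S)\qquad\text{for }A\subseteq S.
\end{equation}
In particular, $\iota$ is monotone. Counting edges gives, for $A\subseteq S$
and any $U$,
\begin{align}
  P(A)+P(S\setminus A)&=P(S)+2e(A,S\setminus A),\label{eq:cut}\\
  P(U\setminus S)+P(S\setminus U)&\le P(U)+P(S).\label{eq:posi}
\end{align}
The two sides of \eqref{eq:posi} differ by $2e(U\cap S,(U\cup S)^c)$. Moreover,
the level sets $A_t:=\{u\in S\mid q(u)>t\}$ of a real function $q$ satisfy,
edge by edge and in fact with equality,
\begin{equation}\label{eq:slice}
  \int_\R e(A_t,S\setminus A_t)\,dt\le\Va_S(q).
\end{equation}

The next lemma says that $\iota$ is unchanged if $S_k^1$ is enlarged to $U(1)$.
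Rounding by randomly rotated sectors is taken from \cite[Lemma 4.2]{LLPP}. We
estimate its effect by concavity.

\begin{Lem}\label{lem:round}
For every $\tau:S\to U(1)$, we have
$\iota(S)\le\sum_{\{u,v\}\in E_S}w_{uv}|\tau(u)-s_{uv}\tau(v)|$.
\end{Lem}

\begin{proof}
Only $\Gamma=S_k^1$ needs a proof. Write $\xi^x:=e^{2\pi ix/k}$ for $x\in\R$.
For $\theta\in[0,1)$, define $Y_\theta:U(1)\to S_k^1$ by
$Y_\theta(\xi^x):=\xi^{\lfloor x+\theta\rfloor}$. This map commutes with
multiplication by elements of $S_k^1$. Any two points of $U(1)$ can be written
as $\xi^x,\xi^y$ with $0\le x-y<k$. Then
$\lfloor x+\theta\rfloor-\lfloor y+\theta\rfloor$ lies in $[0,k]$, and its mean
over $\theta$ is $x-y$. The function $a\mapsto|1-\xi^a|=2\sin(\pi a/k)$ is
concave on $[0,k]$, so Jensen's inequality gives
\[
  \int_0^1|Y_\theta(\xi^x)-Y_\theta(\xi^y)|\,d\theta\le|\xi^x-\xi^y| .
\]
Now test the definition of $\iota(S)$ with $Y_\theta\circ\tau$, integrate over
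$\theta$, and apply this estimate to $\tau(u)$ and $s_{uv}\tau(v)$ on each edge.
\end{proof}

\section{Cheeger's inequality}\label{sec:cheeger}

\begin{Thm}\label{thm:first}
For every finite graph with a signature in $S_k^1$ or $U(1)$, we have
\[
  \tfrac12\lambda_1\le h_1\le\sqrt{\tfrac52d_\mu\lambda_1}.
\]
\end{Thm}

The upper bound rests on a coarea inequality of the type of
\cite[Lemma 4.3]{LLPP}. The constant $\sqrt5/2$ in its proof is that of
\cite[Appendix A]{BSS}.

\begin{Lem}[Coarea inequality]\label{lem:coarea}
For $f:V\to\C$, the sets $U_t:=\{|f|^2>t\}$ satisfy
\[
  \int_0^\infty\Phi(U_t)\,dt\le\sqrt{\tfrac52d_\mu\En(f)}\,\|f\| .
\]
\end{Lem}

\begin{proof}
Write $f=|f|\tau$ with $\tau:V\to U(1)$, and bound $\iota(U_t)$ by
Lemma~\ref{lem:round}. Consider an edge with $a:=|f(u)|\ge b:=|f(v)|$, and put
$\sigma:=|\tau(u)-s_{uv}\tau(v)|$. The edge lies inside $U_t$ for $t<b^2$ and
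crosses its boundary for $b^2\le t<a^2$. Its contribution to the resulting
bound for the integral is therefore $w_{uv}$ times
\[
  b^2\sigma+a^2-b^2\le(a+b)\Bigl(\tfrac12\sqrt{ab}\,\sigma+a-b\Bigr)
  \le\tfrac{\sqrt5}2(a+b)\sqrt{ab\sigma^2+(a-b)^2}.
\]
The last square root equals $|f(u)-s_{uv}f(v)|$. Sum over the edges and apply
\eqref{eq:CS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Let $f$ be a first eigenfunction. Since $\int_0^\infty\vol(U_t)\,dt=\|f\|^2$,
the upper bound follows from Lemma~\ref{lem:coarea} by averaging. The lower
bound is proved for all $n$ in Section~\ref{sec:proof}.
\end{proof}

\section{Higher order Cheeger inequalities via cores and
splitting}\label{sec:higher}

Our main result is the following.

\begin{Thm}\label{thm:main}
For every finite graph with a signature in $S_k^1$ or $U(1)$ and every
$n\in[N]$, we have
\begin{equation}\label{eq:step}
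  h_n\le h_{n-1}+24\sqrt{d_\mu\lambda_n}
\end{equation}
and
\begin{equation}\label{eq:main}
  \tfrac12\lambda_n\le h_n\le24\sum_{j=1}^n\sqrt{d_\mu\lambda_j}
  \le24\,n\sqrt{d_\mu\lambda_n}.
\end{equation}
\end{Thm}

The proof needs two lemmas. The first controls the cost of cutting a set and of
removing it from another set. The second finds a cut.

\subsection{Cores}

\begin{Def}
Let $h\ge0$. A set $S$ of positive volume is an \emph{$h$-core} if
\begin{equation}\label{eq:core}
  \iota(A)+P(S)-P(S\setminus A)\le h\vol(A)\qquad\text{for all }A\subseteq S.
\end{equation}
\end{Def}

Taking $A=S$ shows that an $h$-core satisfies $\phi(S)\le h$.

\begin{Lem}\label{lem:core}
\leavevmode
\begin{itemize}
\item[(i)] Every nonempty set $S_0$ with $\phi(S_0)\le h$ contains an $h$-core.
\item[(ii)] If $S$ is an $h$-core, then for all $A\subseteq S$ and all $U$,
\begin{align}
  \Phi(A)&\le h\vol(A)+2e(A,S\setminus A),\label{eq:inside}\\
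  \Phi(U\setminus S)&\le\Phi(U)+h\vol(U\cap S).\label{eq:outside}
\end{align}
\end{itemize}
\end{Lem}

\begin{proof}
(i) Let $S$ minimize $\phi$ among the nonempty subsets of $S_0$. For
$A\subseteq S$ we have $\Phi(S\setminus A)\ge\phi(S)\vol(S\setminus A)$, and
hence $\Phi(S)-\Phi(S\setminus A)\le\phi(S)\vol(A)\le h\vol(A)$. By
\eqref{eq:super}, this implies \eqref{eq:core}.

(ii) Inserting \eqref{eq:cut} into \eqref{eq:core} gives \eqref{eq:inside}.
By \eqref{eq:posi}, and by \eqref{eq:core} with $A=U\cap S$,
\[
  P(U\setminus S)\le P(U)+P(S)-P(S\setminus U)\le P(U)+h\vol(U\cap S).
\]
Adding $\iota(U\setminus S)\le\iota(U)$ gives \eqref{eq:outside}.
\end{proof}

\subsection{Splitting a set with two orthogonal functions}

One function of small energy need not give a sparse cut, because its modulus
may be constant. Two orthogonal ones always do, whatever the signature. The
three functions $q$ in the proof are the coordinates of the Hopf map
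$\C^2\to\R^3$ evaluated at $(f,g)$.

\begin{Lem}\label{lem:split}
Suppose that $\|f\|_S=\|g\|_S=1$, $\langle f,g\rangle_S=0$ and
$\En_S(f),\En_S(g)\le\Lambda$. Then $S$ is the disjoint union of two sets $A,B$
of positive volume with
\[
  e(A,B)\le6\sqrt{2d_\mu\Lambda}\,\min\{\vol(A),\vol(B)\}.
\]
\end{Lem}

\begin{proof}
Let $(\psi_1,\psi_2)$ be one of the three pairs
\[
  (f,g),\qquad\Bigl(\frac{f+g}{\sqrt2},\frac{f-g}{\sqrt2}\Bigr),\qquad
  \Bigl(\frac{f+ig}{\sqrt2},\frac{f-ig}{\sqrt2}\Bigr),
\]
and put $q:=|\psi_1|^2-|\psi_2|^2$. In each case
$\|\psi_1\|_S=\|\psi_2\|_S=1$, and
$\En_S(\psi_1)+\En_S(\psi_2)\le2\Lambda$ by the parallelogram law. Hence
$\int_Sq=0$ and, by \eqref{eq:kato},
\begin{equation}\label{eq:varq}
  \Va_S(q)\le\sqrt{2d_\mu}\Bigl(\sqrt{\En_S(\psi_1)}+\sqrt{\En_S(\psi_2)}\Bigr)
  \le2\sqrt{2d_\mu\Lambda}.
\end{equation}
The three functions $q$ are $|f|^2-|g|^2$, $2\operatorname{Re}(f\overline g)$
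and $2\operatorname{Im}(f\overline g)$. Their squares add up to
$(|f|^2+|g|^2)^2$, so their absolute values add up to at least $|f|^2+|g|^2$.
We can therefore fix one of them with $\int_S|q|\ge2/3$.

Let $m$ be a median of $q$ on $S$ with respect to the volume. Since
$\int_Sq=0$, we have $|m|\vol(S)\le\int_S|q-m|$, and so
$\int_S|q|\le2\int_S|q-m|$. Thus the sets $A_t:=S\cap\{q>t\}$ satisfy
\[
  \int_\R\min\{\vol(A_t),\vol(S\setminus A_t)\}\,dt=\int_S|q-m|\ge\frac13 .
\]
Comparing with \eqref{eq:slice} and \eqref{eq:varq}, we find by averaging a $t$
for which $A=A_t$ and $B=S\setminus A_t$ are as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $h:=h_{n-1}$ and $\lambda:=\lambda_n$. By Lemma~\ref{lem:core}(i), there
are disjoint $h$-cores $S_1,\dots,S_{n-1}$. Let $T$ be their union, which is
empty if $n=1$. For each $p\in[n-1]$, choose $g_p\in W_n$ with
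\[
  \|g_p\|_{S_p}=1\qquad\text{and}\qquad\En_{S_p}(g_p)\le2\lambda
\]
if such a function exists, and put $g_p:=0$ otherwise. As $\dim W_n=n$, there
is an $f\in W_n$ with $\|f\|=1$ and $\langle f,g_p\rangle_{S_p}=0$ for all
$p\in[n-1]$. It satisfies $\En(f)\le\lambda$.

\smallskip
\emph{Case 1: $\|f\|_T^2\le1/2$.} Let $U_t:=\{|f|^2>t\}$. Removing the cores
one after the other, we get from \eqref{eq:outside} that
$\Phi(U_t\setminus T)\le\Phi(U_t)+h\vol(U_t\cap T)$. By Lemma~\ref{lem:coarea},
\[
  \int_0^\infty\Phi(U_t\setminus T)\,dt
  \le\sqrt{\tfrac52d_\mu\lambda}+h\|f\|_T^2
  \le\Bigl(\sqrt{10d_\mu\lambda}+h\Bigr)\|f\|_{T^c}^2 .
\]
Since $\|f\|_{T^c}^2=\int_0^\infty\vol(U_t\setminus T)\,dt$, averaging yields a
set $U_t\setminus T$ of positive volume with
$\phi(U_t\setminus T)\le h+\sqrt{10d_\mu\lambda}$. We add it to
$S_1,\dots,S_{n-1}$.

\smallskip
\emph{Case 2: $\|f\|_T^2>1/2$.} Then
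\[
  \sum_p\En_{S_p}(f)\le\lambda\le2\lambda\sum_p\|f\|_{S_p}^2,
\]
so there is a $p$ with $\|f\|_{S_p}>0$ and
$\En_{S_p}(f)\le2\lambda\|f\|_{S_p}^2$. For this $p$, the function
$f/\|f\|_{S_p}$ was a candidate for $g_p$, and hence $g_p\neq0$.
Lemma~\ref{lem:split}, applied to these two functions with $\Lambda=2\lambda$,
splits $S_p$ into sets $A,B$ of positive volume with
$e(A,B)\le12\sqrt{d_\mu\lambda}\,\min\{\vol(A),\vol(B)\}$. By
\eqref{eq:inside}, both $\phi(A)$ and $\phi(B)$ are at most
$h+24\sqrt{d_\mu\lambda}$. We replace $S_p$ by $A$ and $B$.

\smallskip
In both cases we have $n$ disjoint sets with $\phi\le h+24\sqrt{d_\mu\lambda}$.
This proves \eqref{eq:step}, and summation gives the upper bounds in
\eqref{eq:main}.

For the lower bound we use the test functions of \cite{LLPP}. Let
$S_1,\dots,S_n$ attain $h_n$, and let $\tau_p$ attain $\iota(S_p)$. Extend
$\tau_p$ by zero and consider $f=\sum_pa_p\tau_p$ with $a_p\in\C$. The quantity
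$|f(u)-s_{uv}f(v)|^2$ is at most $2|a_p|^2|\tau_p(u)-s_{uv}\tau_p(v)|$ on an
edge inside $S_p$, and at most $2|f(u)|^2+2|f(v)|^2$ on any other edge.
Therefore
\[
  \En(f)\le2\sum_p|a_p|^2\Phi(S_p)\le2h_n\|f\|^2 .
\]
These functions form an $n$-dimensional space, so $\lambda_n\le2h_n$. \qed

\section{Magnetic Laplacians on Riemannian manifolds}\label{sec:manifold}

Let $M$ be a closed connected Riemannian manifold and $\al$ a smooth real
$1$-form. Put $D:=d+i\al$, and let $\lambda_1\le\lambda_2\le\cdots$ be the
eigenvalues of the magnetic Laplacian $D^*D$. Integrals and volumes now refer
to the Riemannian measure. Following \cite{LLPP}, define for a Borel set
$\Omega$ with open $r$-neighborhood $\Omega_r$
\[
  \iota^{\al}(\Omega):=\inf_{\tau\in C^\infty(\Omega,U(1))}\int_\Omega|D\tau|,
  \qquad
  \area(\partial\Omega):=\liminf_{r\to0}\frac{\vol(\Omega_r)-\vol(\Omega)}r,
\]
and $\phi^{\al}(\Omega):=(\iota^{\al}(\Omega)+\area(\partial\Omega))/\vol(\Omega)$.
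The Cheeger constant $h_n^{\al}$ is the infimum of $\max_p\phi^{\al}(\Omega_p)$
over pairwise disjoint Borel sets $\Omega_1,\dots,\Omega_n$ of positive volume.

\begin{Thm}\label{thm:manifold}
We have $h_1^{\al}\le\sqrt{5\lambda_1}$ and, for every $n\in\mathbb N$,
\[
  h_n^{\al}\le34\sum_{j=1}^n\sqrt{\lambda_j}\le34\,n\sqrt{\lambda_n}.
\]
\end{Thm}

We run the induction on sets of finite perimeter and smooth them at the end.
For real $u\in L^1(M)$, let $\TV(u)$ be the supremum of
$\int_Mu\operatorname{div}X$ over smooth vector fields with $|X|\le1$. From now
on, $P(A):=\TV(\one_A)=P(A^c)$ is the perimeter of a Borel set $A$. We use the
following standard facts. For (a) and (b) see \cite[Chapter 3]{AFP} and, on
manifolds, \cite{MPPP}. Statement (c) is the main theorem of \cite{MPPP}.
\begin{itemize}
\item[(a)] $\TV$ is lower semicontinuous on $L^1(M)$, and a sequence of sets
  with bounded perimeters has a subsequence converging in measure. For smooth
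  $u$ we have $\TV(u)=\int_M|du|$, and $P(\{u>t\})=\area(\partial\{u>t\})$ at
  every regular value $t$.
\item[(b)] $\TV(u)=\int_\R P(\{u>t\})\,dt$ for all real $u\in L^1(M)$.
\item[(c)] If $P(S)<\infty$ and $\Delta=d^*d$, then the smooth functions
  $\chi_j:=e^{-\Delta/j}\one_S$ converge to $\one_S$ in $L^1(M)$, and
  $\int_M|d\chi_j|\to P(S)$ as $j\to\infty$.
\end{itemize}

Let $\iota(A)$ be the infimum of $\int_A|D\tau|$ over all smooth $U(1)$-valued
functions $\tau$ defined on a neighborhood of the closure $\overline A$. It is
$\infty$ if there is no such function, and it is monotone in $A$. Define
$\Phi$, $\phi$, $h_n$ and $h$-cores from $\iota$ and $P$ as on graphs, using
Borel sets of positive volume and an infimum in the definition of $h_n$. For
smooth $f$ and smooth real $q$, put
\[
  \En_S(f):=\int_S|Df|^2,\qquad\Va_S(q):=\int_S|dq| .
\]
When $P(S)<\infty$ and $A\subseteq S$, we define $e(A,S\setminus A)$ by
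\eqref{eq:cut}.

\begin{Lem}\label{lem:transfer}
With $d_\mu$ replaced by $2$, inequalities \eqref{eq:kato}, \eqref{eq:posi},
\eqref{eq:slice} and Lemma~\ref{lem:coarea} hold for smooth functions on $M$
and sets $S$ of finite perimeter, and $e\ge0$. Moreover, every set $S_0$ with
$\phi(S_0)<h$ contains an $h$-core of finite perimeter.
\end{Lem}

\begin{proof}
On $\{f\ne0\}$, put $\tau:=f/|f|$. Then $\overline\tau Df=d|f|+|f|\,\overline\tau D\tau$
and $\overline\tau D\tau$ is purely imaginary, so
\[
  |Df|^2=\bigl|d|f|\bigr|^2+|f|^2|D\tau|^2 .
\]
In particular, $\bigl|d|f|^2\bigr|\le2|f||Df|$ on $M$, which gives
\eqref{eq:kato}. For $t>0$, the function $\tau$ is smooth near the closure of
$U_t=\{|f|^2>t\}$. Hence (b) and the Cauchy--Schwarz inequality give
\[
  \int_0^\infty\Phi(U_t)\,dt
  \le\int_{\{f\neq0\}}|f|\Bigl(|f||D\tau|+2\bigl|d|f|\bigr|\Bigr)
  \le\sqrt5\int_M|f||Df|\le\sqrt{5\En(f)}\,\|f\| .
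\]

Applying (b) to $\one_A+\one_B$ gives $P(A\cup B)+P(A\cap B)\le P(A)+P(B)$.
This shows that $e\ge0$, and the choice $A=U$, $B=S^c$ gives \eqref{eq:posi}.

For \eqref{eq:slice}, let $a\le q\le b$ on $M$ and take $\chi_j$ from (c). By
(b), (a) and the product rule,
\begin{align*}
  \int_a^b\bigl(P(A_t)+P(S\setminus A_t)\bigr)\,dt
  &=\TV\bigl((q-a)\one_S\bigr)+\TV\bigl((b-q)\one_S\bigr)\\
  &\le\lim_{j\to\infty}\int_M\bigl(2\chi_j|dq|+(b-a)|d\chi_j|\bigr)\\
  &=2\Va_S(q)+(b-a)P(S).
\end{align*}
This is \eqref{eq:slice}, since $e(A_t,S\setminus A_t)=0$ for $t\notin[a,b]$.

Finally, let $\phi(S_0)<h$. Choose $\tau$ near $\overline{S_0}$ such that the
functional
\[
  J(A):=\int_A|D\tau|+P(A)-h\vol(A)
\]
is negative at $S_0$. Since $|D\tau|$ is bounded on $S_0$, it follows from (a)
that $J$ has a minimizer $S$ among the Borel subsets of $S_0$. As $J(S)<0$, the
set $S$ has positive volume and finite perimeter. For $A\subseteq S$, the
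inequalities $J(S)\le J(S\setminus A)$ and $\iota(A)\le\int_A|D\tau|$ give
\eqref{eq:core}.
\end{proof}

\begin{Lem}\label{lem:smooth}
For every $n$, we have $h_n^{\al}\le h_n$.
\end{Lem}

\begin{proof}
Let $h>h_n$. Choose disjoint sets $S_1,\dots,S_n$ and smooth $U(1)$-valued
functions $\tau_p$, defined near compact neighborhoods $K_p$ of
$\overline{S_p}$, such that
\[
  \int_{S_p}|D\tau_p|+P(S_p)<h\vol(S_p).
\]
Put $\chi_{p,j}:=e^{-\Delta/j}\one_{S_p}$ and
$\Omega_{p,j}^t:=\{\chi_{p,j}>t\}$. For each $t\in(0,1)$, these sets converge
to $S_p$ in measure as $j\to\infty$. By (a),
\[
  L(t):=\liminf_{j\to\infty}\sum_pP(\Omega_{p,j}^t)\ge\sum_pP(S_p).
\]
On the other hand, $\int_0^1L(t)\,dt\le\sum_pP(S_p)$ by Fatou's lemma, (b) and
(c). So $L(t)=\sum_pP(S_p)$ for almost every $t$. By Sard's theorem, we can fix
such a $t\in(1/2,1)$ that is a regular value of all $\chi_{p,j}$. By lower
semicontinuity of each summand, there is a subsequence along which
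$\area(\partial\Omega_{p,j}^t)=P(\Omega_{p,j}^t)\to P(S_p)$ for all $p$.

For each $j$, the open sets $\Omega_{p,j}^t$ are pairwise disjoint, because
$\chi_{p,j}\ge0$ and $\sum_p\chi_{p,j}\le1$. Since $\chi_{p,j}\to0$ uniformly
outside $K_p$, we have $\Omega_{p,j}^t\subseteq K_p$ for large $j$. As
$|D\tau_p|$ is bounded on $K_p$, its integral over $\Omega_{p,j}^t$ tends to
its integral over $S_p$. Hence $\phi^{\al}(\Omega_{p,j}^t)<h$ for all $p$ and
all large $j$ in the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
The coarea inequality for a first eigenfunction gives
$h_1\le\sqrt{5\lambda_1}$ by averaging. Now let $n\ge2$ and $h>h_{n-1}$. By
Lemma~\ref{lem:transfer}, there are $n-1$ disjoint $h$-cores of finite
perimeter. The proofs of Lemma~\ref{lem:core}(ii) and Lemma~\ref{lem:split},
and the two cases in Section~\ref{sec:proof}, use the graph only through the
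monotonicity of $\iota$, the identity \eqref{eq:cut} and the inequalities in
Lemma~\ref{lem:transfer}. All functions in them are built from the smooth
functions in $W_n$. They therefore apply unchanged, with $d_\mu=2$, and give
$h_n\le h+24\sqrt{2\lambda_n}$. Letting $h$ decrease to $h_{n-1}$, we obtain
$h_n\le h_{n-1}+34\sqrt{\lambda_n}$. Summation and Lemma~\ref{lem:smooth}
finish the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, Eigenvalues and expanders, Combinatorica 6 (1986),
83--96.

\bibitem{AM} N. Alon, V. Milman, $\lambda_1$, isoperimetric inequalities for
graphs, and superconcentrators, J. Combin. Theory Ser. B 38 (1985), 73--88.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, Functions of bounded variation
and free discontinuity problems, Oxford University Press, 2000.

\bibitem{AL} F. M. Atay, S. Liu, Cheeger constants, structural balance, and
spectral clustering analysis for signed graphs, arXiv:1411.3530.

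\bibitem{BSS} A. S. Bandeira, A. Singer, D. A. Spielman, A Cheeger inequality
for the graph connection Laplacian, SIAM J. Matrix Anal. Appl. 34 (2013),
1611--1630.

\bibitem{Cheeger} J. Cheeger, A lower bound for the smallest eigenvalue of the
Laplacian, Problems in analysis, 195--199, Princeton Univ. Press, 1970.

\bibitem{Dodziuk} J. Dodziuk, Difference equations, isoperimetric inequality
and transience of certain random walks, Trans. Amer. Math. Soc. 284 (1984),
787--794.

\bibitem{LLPP} C. Lange, S. Liu, N. Peyerimhoff, O. Post, Frustration index and
Cheeger inequalities for discrete and continuous magnetic Laplacians, Calc.
Var. Partial Differential Equations 54 (2015), 4165--4196; arXiv:1502.06299,
whose numbering we use.

\bibitem{Lau} L. C. Lau, book manuscript, Section 7.7, Theorem 7.17 and
Lemma 7.18, as cited in \cite{Li}.

\bibitem{LOT} J. R. Lee, S. Oveis Gharan, L. Trevisan, Multiway spectral
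partitioning and higher-order Cheeger inequalities, J. ACM 61 (2014), no. 6,
Art. 37.

\bibitem{Li} Y. Li, A sharp higher-order Cheeger inequality, arXiv:2609.35369,
September 2026.

\bibitem{MPPP} M. Miranda Jr., D. Pallara, F. Paronetto, M. Preunkert, Heat
semigroup and functions of bounded variation on Riemannian manifolds, J. Reine
Angew. Math. 613 (2007), 99--119.

\bibitem{OT} S. Oveis Gharan, L. Trevisan, Partitioning into expanders,
Proceedings of SODA 2014; arXiv:1309.3223.

\bibitem{Tanaka} M. Tanaka, Multi-way expansion constants and partitions of a
graph, arXiv:1112.3434.

\end{thebibliography}
\end{document}
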